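# $B-L$ Higgs Inflation, $\mu$ Term & Leptogenesis in Supergravity Without a Small $\mu$ Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract:** In supergravity models of $B-L$ Higgs inflation, the $\mu$ term of the MSSM has so far been obtained by coupling the stabilizer field to the electroweak Higgs doublets. We show that, for any Kähler potential with Planckian curvature, this coupling must lie below about $10^{-4}$ during inflation. For $\mu\sim m_{3/2}$ and hierarchical right-handed neutrinos, it also raises the reheating temperature needed for non-thermal leptogenesis to about $5\cdot10^7$ GeV or more. We remove both restrictions without adding fields. A parity, broken only by the mass that triggers the $B-L$ breaking, forbids the coupling. It is reconciled with the inflationary shift symmetry by a term which leaves the Kähler metric unchanged. The $\mu$ term then comes from a Giudice–Masiero coefficient of order unity, and the inflaton decays almost entirely into right-handed (s)neutrinos. An explicit example gives $n_{\rm s}=0.972$, $r=0.025$ and the observed neutrino masses and baryon asymmetry. Its reheating temperature, $1.6\cdot10^6$ GeV, is more than ten times below the lowest value reported for this class of models.

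**Keywords:** Cosmology, Inflation, Supersymmetric Models

**PACS codes:** 98.80.Cq, 12.60.Jv

## 1 Introduction

An economical way to connect inflation with particle physics is to let the inflaton break a gauge symmetry. In *supergravity* (SUGRA), such *Higgs inflation* (HI) can be built from a conjugate pair $\Phi,\bar\Phi$ and a singlet $S$, the stabilizer, if the Kähler potential has an approximate shift symmetry [6, 7]. Pallis [1] developed this idea into a complete $U(1)_{B-L}$ extension of the *minimal supersymmetric standard model* (MSSM). It predicts observable gravitational waves, generates $\mu$ from $\langle S\rangle$ following Ref. [8], and explains the baryon asymmetry by *non-thermal leptogenesis* (nTL) [9]. Later versions use induced gravity [2] or, in view of the ACT data, fractional [3, 4] and Palatini-like [5] Kähler potentials. A Pati–Salam variant is studied in Ref. [10].

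All the models of Refs. [1–5] obtain $\mu$ from the superpotential term $\lambda_\mu SH_uH_d$. This has two costs:

**(i)** The coupling must be chosen small. It does not exceed a few times $10^{-5}$ in Refs. [1, 3, 4].

**(ii)** It lets the inflaton decay into $H_uH_d$, in competition with nTL. The lowest reheating temperature reported in both Ref. [1] and Ref. [4] is $T_{\rm rh}=2.7\cdot10^7$ GeV. Refs. [3, 4] favor $\mu$ below the gravitino mass $m_{3/2}$, and Ref. [5] has $T_{\rm rh}\sim10^{10}$ GeV with a gravitino of tens of PeV.

Here we remove both costs with the field content of Ref. [1]. We forbid $SH_uH_d$ by a parity and obtain $\mu$ from the Giudice–Masiero term [11]. The difficulty is that the parity must reverse the sign of $\bar\Phi\Phi$, whereas the shift-symmetric kinetic term violates any such parity maximally. We construct a Kähler potential which accommodates both.

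Several ingredients are known. A parity acting on a stabilizer and a singlet inflaton appears in Ref. [6]. Discrete symmetries are combined with a different shift symmetry, acting on a Higgs bilinear, in Ref. [12]. The floor $T_{\rm rh}\sim10^6$ GeV for hierarchical nTL is familiar from other inflationary models [13, 20]. The new elements are the Kähler potential in Eq. (2.6), the bounds in Eqs. (2.3) and (5.7), and the demonstration that $B-L$ HI can reach this floor with $\mu\sim m_{3/2}$.

We define the model in Sec. 2 and study inflation in Sec. 3. Sec. 4 treats the $\mu$ term and Sec. 5 treats nTL. We conclude in Sec. 6. A subscript $,z$ denotes differentiation with respect to $z$. We set $m_{\rm P}=2.433\cdot10^{18}$ GeV to unity unless units are shown. All our numbers are evaluations of the closed formulas in the text.

## 2 Model Description

The gauge group is that of the standard model times $U(1)_{B-L}$. Table 1 lists the fields with their charges under the $R$ symmetry of Ref. [1] and under the new parity $\mathbb Z_2$. We motivate the parity in Sec. 2.1, then give the superpotential (Sec. 2.2) and the Kähler potential (Sec. 2.3). We write $z=\bar\Phi\Phi$.

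| Superfields | $B-L$ | $R$ | $\mathbb Z_2$ |
|---|---|---|---|
| Quarks, leptons, $N^c_i$ | standard | 1 | $+$ |
| $H_u,\ H_d$ | 0 | 0 | $+$ |
| $S$ | 0 | 2 | $-$ |
| $\Phi$ | 2 | 0 | $-$ |
| $\bar\Phi$ | $-2$ | 0 | $+$ |

*Table 1: Charges of the superfields.*

### 2.1 The Bound on the $\mu$ Coupling

Ignore the parity for the moment, and let $K$ be any gauge- and $R$-invariant Kähler potential. When $S$ and the matter fields vanish, $R$ invariance sets to zero $W$, all its first derivatives except $W_{,S}$, and the kinetic mixing of $S$ with the Higgs fields. Hence

$$V_{\rm F}=e^KK^{SS^*}|W_{,S}|^2. \tag{2.1}$$

Fix the inflaton and expand in the canonically normalized doublets:

$$V_{\rm F}=V_{\rm HI}\Big[1+A_u|H_u|^2+A_d|H_d|^2+\Big(\big(C+\widehat\lambda_\mu V_{\rm HI}^{-1/2}\big)H_uH_d+{\rm h.c.}\Big)+\cdots\Big]. \tag{2.2}$$

Here $V_{\rm HI}$ is the inflationary potential and $\widehat\lambda_\mu$ is the canonically normalized $SH_uH_d$ coupling at that inflaton value. The coefficients $A_{u,d}$ and $C$ come from $e^KK^{SS^*}$. They are of order unity if $K$ varies with the doublets on the Planck scale.

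The D terms are quartic in the doublets, so stability requires $|C+\widehat\lambda_\mu V_{\rm HI}^{-1/2}|^2\le A_uA_d$. At the pivot scale $V_{\rm HI}=3\pi^2A_{\rm s}r/2$. With $A_{\rm s}=2.13\cdot10^{-9}$ and $r\le0.036$, we obtain

$$|\widehat\lambda_\mu|\le\big(\sqrt{A_uA_d}+|C|\big)V_{\rm HI}^{1/2}\le3.4\cdot10^{-5}\big(\sqrt{A_uA_d}+|C|\big). \tag{2.3}$$

The restriction found model by model in Refs. [1–5] is therefore general, and we look for a symmetry that forbids the operator. If $H_uH_d$ is to be allowed in $K$ while $SH_uH_d$ is forbidden in $W$, then $S$ must transform differently from $W$. Since the term $Sz$ drives HI, $z$ must be charged too. The parity in Table 1 is the smallest such symmetry.

### 2.2 Superpotential

We assume that $\mathbb Z_2$ is broken only by a mass parameter $M^2$, treated as an odd spurion. The gauge invariants with $R=0$ are functions of $z$ and $H_uH_d$. The most general superpotential is then $W=W_{\rm MSSM}+W_{\rm HI}$. The first part contains the Yukawa couplings, including $N^c_iL_jH_u$, and

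$$W_{\rm HI}=\lambda S\Big[\Big(z-\frac{M^2}4\Big)(1+b\,H_uH_d)+b'\frac{M^2}{4}H_uH_d\Big]+\lambda_{i}\bar\Phi N_i^{c2}+\cdots. \tag{2.4}$$

The omitted terms have two more powers of $z$ or $M^2$, or are of higher than second order in the fields that vanish during HI. We allow $\lambda$, $b$ and $b'$ to be of order unity.

In the vacuum, the coefficient of $SH_uH_d$ is

$$\lambda_\mu=b'\lambda M^2/4. \tag{2.5}$$

Its smallness is now a consequence of the symmetry. The parity also protects the hierarchy $M\ll1$.

### 2.3 Kähler Potential

Let $F_\pm=|\Phi\pm\bar\Phi^*|^2$ and $F_0=|\Phi|^2+|\bar\Phi|^2$. The term $c_-F_-$ used in Ref. [1] is shift symmetric, but the parity exchanges $F_-$ and $F_+$. Its even part $c_-F_0$ would make the potential exponentially steep. We take instead

$$K=c_-F_--\ln\left|\frac{1+e^{-4c_-z}}{2}\right|-N\ln(1+2c_+F_0)+N_X\ln\Big(1+\frac{|X|^2}{N_X}\Big)+(c_HH_uH_d+{\rm h.c.}). \tag{2.6}$$

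Here $|X|^2$ is summed over all scalars other than $\Phi$ and $\bar\Phi$. The term containing it is the stabilizing term of Ref. [14], with $0<N_X<6$. The last term is allowed by all the symmetries.

The second term is the essential one, for three reasons.

**(a) It makes $K$ exactly even.** Since $F_-=F_0-2\,{\rm Re}\,z$,

$$c_-F_--\ln\left|\frac{1+e^{-4c_-z}}{2}\right|=c_-F_0-\ln|\cosh2c_-z|. \tag{2.7}$$

**(b) It leaves the metric unchanged.** Locally it is the real part of a holomorphic function, so a Kähler transformation moves it into $W$. The shift symmetry is thus recovered when $c_+$, $W$ and the gauge coupling vanish, as in Ref. [1].

**(c) It is constant during HI,** up to exponentially small terms. Its singularities lie at imaginary $z$, away from the inflationary path, and the potential (2.1) diverges to $+\infty$ there.

The same step applies to any $K=k(F_0)-{\rm Re}\,P(z)$ with $P$ holomorphic, including the fractional potential of Ref. [4]. Replacing ${\rm Re}\,P(z)$ by $\ln|(e^{P(z)}+e^{P(-z)})/2|$ makes $K$ even and preserves its metric. We analyze only Eq. (2.6).

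## 3 Inflationary Scenario

We derive the potential in Sec. 3.1 and check its stability in Sec. 3.2. The observables are computed in Sec. 3.3 and compared with data in Sec. 3.4. We work at tree level.

### 3.1 Inflationary Potential

We write

$$\Phi=\frac{\phi\, e^{i\theta}}{\sqrt2}\cos\Big(\frac\pi4+\vartheta\Big),\qquad\bar\Phi=\frac{\phi\, e^{i\bar\theta}}{\sqrt2}\sin\Big(\frac\pi4+\vartheta\Big),\qquad\alpha=\theta+\bar\theta. \tag{3.1}$$

The combination $\theta-\bar\theta$ is absorbed by the gauge boson. Along the D-flat path $X=\alpha=\vartheta=0$, Eq. (2.1) gives

$$V_{\rm HI}=\frac{\lambda^2(\phi^2-M^2)^2}{16f^N}(1+\tanh y),\qquad f=1+c_+\phi^2,\qquad y=\frac{c_-\phi^2}2. \tag{3.2}$$

For $y\gg1$ this is twice the potential of Ref. [1].

The metric of the $\Phi$–$\bar\Phi$ system comes from $k(F_0)=c_-F_0-N\ln(1+2c_+F_0)$. Its eigenvalues are $k'+F_0k''$ and $k'$, that is,

$$\kappa_+=c_-\Big(1-\frac{2Nr_\pm}{f^2}\Big),\qquad\kappa_-=c_-\Big(1-\frac{2Nr_\pm}{f}\Big),\qquad r_\pm=\frac{c_+}{c_-}. \tag{3.3}$$

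Both are positive throughout field space for $r_\pm<1/2N$. The kinetic terms about the path are

$$\frac{\kappa_+}2\Big(\dot\phi^2+\frac{\phi^2\dot\alpha^2}4\Big)+\frac{\kappa_-}2\phi^2\dot\vartheta^2+|\dot X|^2. \tag{3.4}$$

Rescaling $\Phi$ and $\bar\Phi$ by $c_-^{-1/2}$ removes $c_-$ from $K$ and replaces $\lambda$ by $\lambda/c_-$. A large $c_-$ therefore does not lower the cutoff.

### 3.2 Stability

We compute the Hessian at fixed $\phi$, without expanding in $M$ or $r_\pm$.

**(a) The modes $\alpha$ and $\vartheta$.** At $X=0$ they enter $\ln V_{\rm F}$ only through ${\rm Re}\,U(z)$, where $U=2\ln(z-M^2/4)-\ln\cosh2c_-z$. They shift $\ln z$ by $i\alpha-2\vartheta^2$. With $D=z\,d/dz$, the change in $\ln V_{\rm F}$ is $-2\vartheta^2DU-\alpha^2D^2U/2$, where

$$DU=\frac{2\phi^2}{\phi^2-M^2}-y\tanh y,\qquad D^2U=-\frac{2\phi^2M^2}{(\phi^2-M^2)^2}-y\tanh y-\frac{y^2}{\cosh^2y}. \tag{3.5}$$

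The D term adds $g^2\kappa_-^2(|\Phi|^2-|\bar\Phi|^2)^2/2\simeq g^2\kappa_-^2\phi^4\vartheta^2/2$, where $g$ includes the charge of $\Phi$.

**(b) The stabilizer.** At order $|S|^2$, the factors $e^K$, $K^{SS^*}$ and $|D_SW|^2$ and the term $-3|W|^2$ contribute $1$, $2/N_X$, $2$ and $-3$ times $V_{\rm HI}|S|^2$. For $j=\Phi,\bar\Phi$ we have $D_jW=SW_{,S}\,\partial_j\ln V_{\rm F}$. These F terms add $\epsilon V_{\rm HI}|S|^2$, where $\epsilon=(V_{{\rm HI},\phi}/V_{\rm HI})^2/2\kappa_+$.

**(c) The remaining scalars.** At $S=0$, the factor $e^KK^{SS^*}$ depends on them through $(1+|X|^2/N_X)^{N_X+1}|e^{c_HH_uH_d}|^2$. Thus $A_u=A_d=A\equiv1+1/N_X$ and $C=c_H$ in Eq. (2.2). From Eq. (2.4), $\widehat\lambda_\mu V_{\rm HI}^{-1/2}=b+b'M^2/(\phi^2-M^2)$.

Normalizing with Eq. (3.4) gives Table 2.

| Field | Mass squared |
|---|---|
| $\alpha$ | $\dfrac{V_{\rm HI}}{\kappa_+}\Big[\dfrac{8M^2}{(\phi^2-M^2)^2}+2c_-\Big(\tanh y+\dfrac{y}{\cosh^2y}\Big)\Big]$ |
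| $\vartheta$ | $g^2\kappa_-\phi^2+\dfrac{V_{\rm HI}}{\kappa_-}\Big[2c_-\tanh y-\dfrac8{\phi^2-M^2}\Big]$ |
| $S$ | $V_{\rm HI}(2/N_X+\epsilon)$ |
| $H_u,H_d$ | $V_{\rm HI}\Big(A\pm\Big\lvert c_H+b+\dfrac{b'M^2}{\phi^2-M^2}\Big\rvert\Big)$ |
| $\widetilde N^c_i$ | $AV_{\rm HI}+e^K\lambda_i^2\phi^2$ |
| Squarks, sleptons | $AV_{\rm HI}$ |

*Table 2: Scalar spectrum along the inflationary path.*

Since $V_{\rm HI}\le\lambda^2(\phi^2-M^2)^2/8$, the negative term in the $\vartheta$ entry is smaller in magnitude than $\lambda^2\phi^2/\kappa_-$. That entry is therefore positive for $g>\lambda/\kappa_-\sim10^{-5}$. Only the doublets impose a further condition,

$$\Delta\equiv1+1/N_X-|c_H+b|>0, \tag{3.6}$$

and it involves only numbers of order unity. For $\Delta>1/3$, every non-inflaton scalar is heavier than the Hubble rate during HI.

Under Eq. (3.6), the doublets can be tachyonic only for $|\phi^2-M^2|<|b'|M^2/\Delta$, long after HI. There $e^K\simeq1$, and their lowest mass squared obeys

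$$m_-^2\ge\Delta\,V_{\rm HI}-|\lambda_\mu|V_{\rm HI}^{1/2}\ge-\frac{|b'|^2}{4\Delta}V_0,\qquad V_0=\frac{\lambda^2M^4}{16}. \tag{3.7}$$

The tachyonic mass is at most of the order of the Hubble rate at energy density $V_0$, far below the inflaton's oscillation frequency.

### 3.3 Inflationary Observables

Set $N=2(1+n)$ and $h=1-n(f-1)$. We take $n\le0$, so that $V_{\rm HI}$ increases monotonically for $\phi>M$. For $\phi\gg M$,

$$\frac{V_{{\rm HI},\phi}}{V_{\rm HI}}=\frac{4h}{\phi f}+\frac{2c_-\phi}{1+e^{u}},\qquad u=c_-\phi^2. \tag{3.8}$$

The last term is the effect of the new term in $K$. In our examples $r_\pm=0.1$, and $u>80$ at the pivot scale, where this term is negligible. At the end of HI, $u_{\rm f}\simeq4.6$ and it corrects the slope by about 3%. It changes the e-folding integral by at most $\frac1{16}\int_{u_{\rm f}}^\infty uf^2e^{-u}du<0.01$, and shifts the endpoint by about $0.03$ e-foldings. We drop it and find

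$$\epsilon=\frac{8r_\pm h^2}{(f-1)(f^2-2Nr_\pm)},\qquad\frac{dN_e}{df}=\frac{f^2-2Nr_\pm}{8r_\pm fh}, \tag{3.9}$$

where $N_e$ counts the remaining e-foldings. Let $f_{\rm f}$ solve $\epsilon=1$, and let a star denote the pivot scale $0.05/$Mpc. Then $N_\star=G(f_\star)-G(f_{\rm f})$, with

$$G(f)=\begin{cases}\dfrac{f^2}{16r_\pm}-\dfrac12\ln f&\text{for }n=0,\\[2mm]-\dfrac{nf+(1+n)\ln h}{8n^2r_\pm}-\dfrac12\ln\dfrac fh&\text{for }n\ne0.\end{cases} \tag{3.10}$$

The normalization $A_{\rm s}=V_{\rm HI\star}/24\pi^2\epsilon_\star$ fixes

$$\frac\lambda{c_-}=8\pi r_\pm\sqrt{3A_{\rm s}\epsilon_\star}\;\frac{f_\star^{N/2}}{f_\star-1}. \tag{3.11}$$

At leading order in slow roll, $r=16\epsilon_\star$ and $n_{\rm s}=1-2\epsilon+d\ln\epsilon/dN_e$. Explicitly,

$$n_{\rm s}=1-2\epsilon_\star-\left[\frac{8r_\pm fh}{f^2-2Nr_\pm}\Big(\frac{2n}h+\frac1{f-1}+\frac{2f}{f^2-2Nr_\pm}\Big)\right]_\star. \tag{3.12}$$

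### 3.4 Comparison with Observations

After HI the energy density falls like radiation until it reaches $V_0$, and like matter from then until reheating. The standard matching [15] gives

$$N_\star\simeq61.5-\frac{\ln g_*}{12}+\frac14\ln\frac{2V_{\rm HI\star}^2}{3V_{\rm HI\,f}}+\frac1{12}\ln\frac{\pi^2g_*T_{\rm rh}^4}{30V_0}-N_{\rm th}, \tag{3.13}$$

with $g_*=228.75$. Here $N_{\rm th}$ counts possible e-foldings of thermal inflation, discussed in Sec. 5.4.

The combined Planck, ACT and SPT data give [16]

$$n_{\rm s}=0.9701\pm0.0034\ \ \text{(CMB only)},\qquad n_{\rm s}=0.9742\pm0.0030\ \ \text{(with DESI)}, \tag{3.14}$$

while $r<0.036$ at 95% confidence level [17]. Table 3 shows three solutions of Eqs. (3.9)–(3.13), with the $T_{\rm rh}$ values of Table 5.

| Case | $N$ | $f_{\rm f}$ | $f_\star$ | $N_\star$ | $10^6\lambda/c_-$ | $n_{\rm s}$ | $r$ |
|---|---|---|---|---|---|---|---|
| A | 2 | 1.46 | 9.44 | 53.4 | 7.35 | 0.9697 | 0.017 |
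| B | 1.9 | 1.47 | 10.74 | 53.5 | 7.82 | 0.9721 | 0.025 |
| C | 1.9 | 1.47 | 10.53 | 51.6 | 8.03 | 0.9710 | 0.026 |

*Table 3: Inflationary outputs for $r_\pm=0.1$ and $N_{\rm th}=0$.*

Case B lies within $1\sigma$ of both values in Eq. (3.14). Case A has integer $N$ and lies within about $1.5\sigma$ of both. In all cases $r$ is within reach of planned experiments.

For $\lambda=1$ we find $c_-\simeq1.3\cdot10^5$ and $\phi_\star<0.03$. The terms omitted in Eq. (2.4) then have relative size $z_\star^2<10^{-7}$ for coefficients of order unity. Generic corrections to $K$ with such coefficients are similarly suppressed by $\phi_\star^2<10^{-3}$.

## 4 Higgs Inflation and the $\mu$ Term

We describe the vacuum in Sec. 4.1, derive $\mu$ in Sec. 4.2, and compare with MSSM fits in Sec. 4.3.

### 4.1 SUSY Vacuum

The path ends at $X=0$ and $\Phi=\bar\Phi=M/2$. The canonically normalized coupling, symmetry-breaking scale and inflaton mass are

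$$\widehat\lambda=\frac{\lambda}{\kappa_0},\qquad\widehat M=\sqrt{\kappa_0}\,M,\qquad m_\phi=\frac{\widehat\lambda\widehat M}{\sqrt2},\qquad\text{with}\quad\kappa_0=c_-(1-2Nr_\pm), \tag{4.1}$$

up to relative corrections of order $\widehat M^2$. No domain walls arise, since $M^2$ breaks the parity explicitly.

The individual couplings of $S$ depend on how $S$ is normalized, but the following ratio does not:

$$\xi\equiv\frac{|\lambda_\mu|}{\widehat\lambda}=\frac{|b'|\widehat M^2}{4}. \tag{4.2}$$

We use $\xi$ to compare our model with the earlier ones.

### 4.2 Generation of the $\mu$ Term

Add to $K$ and $W$ a hidden sector which breaks supersymmetry with vanishing vacuum energy and $m_{3/2}\ll m_\phi$. As in Ref. [1], we assume that it neither disturbs HI nor releases entropy after reheating.

At leading order in $m_{3/2}/m_\phi$, the heavy multiplets can be integrated out supersymmetrically. The condition $W_{,S}=0$ gives $z=M^2/4-\lambda_\mu H_uH_d/\lambda+\cdots$, and D-flatness gives $F_0=2|z|$. The part of $W$ linear in $S$ then vanishes. The doublets are left with

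$$K_{\rm eff}=|H_u|^2+|H_d|^2+(c_\mu H_uH_d+{\rm h.c.}),\qquad c_\mu=c_H-\frac{\lambda_\mu}\lambda\langle K_{,z}\rangle. \tag{4.3}$$

For Eq. (2.6), $K_{,z}=c_-(1-\tanh y)-2Nc_+/f$, so $\langle K_{,z}\rangle\simeq\kappa_0$. The Giudice–Masiero formulas [11] then yield, up to sign conventions,

$$\mu=c_\mu m_{3/2}=\Big(c_H-\frac{b'\widehat M^2}4\Big)m_{3/2},\qquad B\mu=2\mu\,m_{3/2}. \tag{4.4}$$

Thus $\mu\sim m_{3/2}$ follows from $c_H\sim1$, independently of the inflationary parameters.

Eq. (4.3) also describes the mechanism of Refs. [1, 8], which corresponds to $c_H=0$. The two mechanisms produce the same low-energy operator, but couple differently to the inflaton. In the notation of Ref. [1], where ${\rm a}_{3/2}$ is a soft-term parameter taken to be of order unity, the earlier mechanism requires

$$\xi=\frac{|\mu|}{{\rm a}_{3/2}m_{3/2}}, \tag{4.5}$$

in place of Eq. (4.2).

### 4.3 Connection with the MSSM Phenomenology

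Ref. [1] matches $\mu$ to four best-fit points of the constrained MSSM [18], setting $m_0=m_{3/2}$ and neglecting running. Table 4 repeats this matching for our model.

| Region | $m_0$ (TeV) | $\lvert\mu\rvert$ (TeV) | $\lambda_\mu$ in Ref. [1] | $\lvert c_H\rvert$ here |
|---|---|---|---|---|
| $A/H$ funnel | 9.136 | 1.409 | $(4.4-6.0)\cdot10^{-7}$ | 0.15 |
| $\tilde\tau_1$ coannihilation | 1.476 | 2.62 | $(6.6-9.1)\cdot10^{-6}$ | 1.78 |
| $\tilde t_1$ coannihilation | 4.269 | 4.073 | $(1.3-1.7)\cdot10^{-6}$ | 0.95 |
| $\tilde\chi_1^\pm$ coannihilation | 9.000 | 0.983 | $(3.3-4.5)\cdot10^{-7}$ | 0.11 |

*Table 4: The parameter needed to reproduce $\mu$.*

For $N_X=1/3$, the value used in Ref. [3], all four points have $\Delta>1/3$ for every $|b|\le1.8$. Like Ref. [1], we match only $\mu$. Fitting $B$ independently requires $c_H$ to depend on the hidden-sector fields.

## 5 Non-Thermal Leptogenesis and Neutrino Masses

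We compute the inflaton widths in Sec. 5.1 and bound $T_{\rm rh}$ in Sec. 5.2. Sec. 5.3 gives an explicit neutrino sector, and Sec. 5.4 collects the results. As in Refs. [1, 3, 4], we assume that non-relativistic inflaton quanta dominate the energy density when they decay.

### 5.1 Inflaton Decay

**(a) Decay into right-handed (s)neutrinos.** Their masses are $M_i=\lambda_iM$, and we let only $N_1^c$ be lighter than $m_\phi/2$. Define $x=2M_1/m_\phi$, $\beta=\sqrt{1-x^2}$ and $y_N=M_1/\widehat M$. Since the mass is proportional to $\phi$, the canonical fluctuation $\delta\widehat\phi$ couples through

$$-\mathcal L=\frac{y_N}2\,\delta\widehat\phi\,(N_1^cN_1^c+{\rm h.c.})+2y_NM_1\,\delta\widehat\phi\,|\widetilde N_1^c|^2. \tag{5.1}$$

The fermionic and scalar widths are $y_N^2m_\phi/16\pi$ times $\beta^3$ and $x^2\beta$, respectively. Their sum is

$$\Gamma_N=\frac{y_N^2m_\phi\beta}{16\pi}=\frac{\widehat\lambda^2m_\phi}{128\pi}\,x^2\beta, \tag{5.2}$$

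cf. Ref. [19]. The width used in Ref. [1] is smaller by a factor $\beta^2/4$. Adopting it would only strengthen the bound (5.7) below.

**(b) Decay into $H_uH_d$.** The F term of $S$ contains $\lambda_\mu m_\phi\,\delta\widehat\phi\,H_uH_d/\sqrt2+{\rm h.c.}$ Summing over the four final states gives

$$\Gamma_H=\frac{|\lambda_\mu|^2m_\phi}{8\pi},\qquad\frac{\Gamma_H}{\Gamma_N}=\frac{16\xi^2}{x^2\beta}. \tag{5.3}$$

**(c) Planck-suppressed decays.** Couplings to the MSSM Yukawa operators and to a neutral hidden sector involve $\Phi$ and $\bar\Phi$ through gauge-invariant bilinears. Their amplitudes are therefore proportional to $\widehat M$, and dimensional analysis gives $\Gamma_{\rm P}=C_{\rm P}\widehat M^2m_\phi^3$. For gravitational-strength couplings $C_{\rm P}\lesssim1$, and $\Gamma_{\rm P}/\Gamma_N=64\pi C_{\rm P}\widehat M^4/x^2\beta$.

By Eq. (4.2), both competing channels in our model are suppressed by $\widehat M^4$.

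### 5.2 Lepton-Number and Gravitino Abundances

For a direct comparison we use the conventions of Ref. [1]:

$$T_{\rm rh}=\Big(\frac{72}{5\pi^2g_*}\Big)^{1/4}\sqrt{\Gamma m_{\rm P}},\qquad Y_B=-0.35\cdot\frac52\,\frac{T_{\rm rh}}{m_\phi}\frac{\Gamma_N}\Gamma\,\varepsilon_1, \tag{5.4}$$

where $\Gamma$ is the total width. Washout is negligible for $M_1\gtrsim10T_{\rm rh}$. At leading order in $M_1/M_{2,3}$, the bound of Ref. [20] on the CP asymmetry allows us to write

$$\varepsilon_1=-\frac{3M_1m_3}{8\pi v^2}\sin\psi. \tag{5.5}$$

Here $m_3=0.0501$ eV is the largest light-neutrino mass and $v=\langle H_u\rangle\simeq174$ GeV. Imposing $Y_B=8.75\cdot10^{-11}$, the value adopted in Ref. [4], gives

$$T_{\rm rh}\,x\,\frac{\Gamma_N}\Gamma\sin\psi=T_0,\qquad T_0=\frac{8\pi v^2Y_B}{3\cdot0.4375\,m_3}=1.01\cdot10^6\ {\rm GeV}. \tag{5.6}$$

We now use $\Gamma\ge\Gamma_N+\Gamma_H$, $x<1$ and $x^3\beta\le3\sqrt3/16$. This yields

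$$T_{\rm rh}\ge T_0\Big(\frac1x+\frac{16\xi^2}{x^3\beta}\Big)\ge T_0\,(1+49\,\xi^2). \tag{5.7}$$

At fixed $\xi$, the bound is independent of $\widehat M$ and of the inflationary parameters.

For the earlier mechanism, Eq. (4.5) turns it into $T_{\rm rh}\ge5\cdot10^7\,(\mu/{\rm a}_{3/2}m_{3/2})^2$ GeV. The lightest-gravitino point of Table 4 has ${\rm a}_{3/2}=0.831$ [1] and so needs $T_{\rm rh}>2.2\cdot10^8$ GeV. Lowering the $B-L$ scale cannot avoid this. In our model $\xi$ is negligible whatever the value of $\mu$, and the bound reduces to $T_0$.

For the thermal gravitino yield we take, again as in Ref. [1], $Y_{3/2}\simeq1.9\cdot10^{-22}\,T_{\rm rh}/$GeV [21]. This estimate assumes that the gravitino is heavier than the gauginos. For a small hadronic branching ratio, the nucleosynthesis limits quoted there are

$$Y_{3/2}\lesssim10^{-15},\ 10^{-14},\ 10^{-13}\qquad\text{for}\qquad m_{3/2}\simeq0.43,\ 0.69,\ 10.6\ {\rm TeV}. \tag{5.8}$$

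### 5.3 Lepton-Number Asymmetry and Neutrino Masses

We now show that every value of $\sin\psi$ is compatible with the neutrino data. Take normal ordering, $d_\nu={\rm diag}(0,m_2,m_3)$, and let $d_N={\rm diag}(M_1,M_2,M_3)$. Following Ref. [22], choose the Dirac mass matrix

$$m_{\rm D}=iU_\nu^*\,d_\nu^{1/2}\begin{pmatrix}\cos\omega&0&-\sin\omega\\0&1&0\\\sin\omega&0&\cos\omega\end{pmatrix}d_N^{1/2},\qquad\sin^2\omega=s\,e^{-i\psi},\quad s>0, \tag{5.9}$$

where $U_\nu$ is the measured mixing matrix. The seesaw formula gives $-m_{\rm D}d_N^{-1}m_{\rm D}^{\sf T}=U_\nu^*d_\nu U_\nu^\dagger$. All oscillation parameters are thus reproduced, and the light masses sum to $0.059$ eV. We neglect their running.

The matrix $\mathcal H=m_{\rm D}^\dagger m_{\rm D}$ has

$$\mathcal H_{11}=sM_1m_3,\qquad\mathcal H_{12}=0,\qquad{\rm Im}\,\mathcal H_{13}^2=sM_1M_3m_3^2\sin\psi. \tag{5.10}$$

With $w=M_3/M_1$, the one-loop asymmetry is [23]

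$$\varepsilon_1=-\frac{{\rm Im}\,\mathcal H_{13}^2}{8\pi v^2\mathcal H_{11}}\Big[\frac{2w}{w^2-1}+w\ln(1+w^{-2})\Big]. \tag{5.11}$$

The bracket equals $(3/w)(1+1/2w^2+\cdots)$, so Eq. (5.5) follows. We choose $s=0.1$, $M_2=30M_1$ and $M_3=100M_1$. The width of $N_1^c$ is then $sm_3M_1^2/4\pi v^2$, which exceeds $10^3\,\Gamma$ in all our examples. Its decay is therefore prompt.

### 5.4 Results

Table 5 completes the three cases of Table 3. Case C has the scale $\widehat M=M_{\rm GUT}/g$ adopted in Ref. [1]. Cases A and B use a lower scale, which is permitted because $U(1)_{B-L}$ does not affect the MSSM gauge unification.

| | A | B | C |
|---|---|---|---|
| $\widehat M$ (GeV), input | $10^{13}$ | $10^{13}$ | $2.86\cdot10^{16}$ |
| $x$, input | 0.87 | 0.87 | 0.10 |
| $10^5\,\widehat\lambda$ | 1.22 | 1.26 | 1.30 |
| $m_\phi$ (GeV) | $8.66\cdot10^7$ | $8.92\cdot10^7$ | $2.62\cdot10^{11}$ |
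| $M_1$ (GeV) | $3.77\cdot10^7$ | $3.88\cdot10^7$ | $1.31\cdot10^{10}$ |
| $\xi/\lvert b'\rvert$ | $4.2\cdot10^{-12}$ | $4.2\cdot10^{-12}$ | $3.5\cdot10^{-5}$ |
| $T_{\rm rh}$ (GeV) | $1.53\cdot10^6$ | $1.60\cdot10^6$ | $1.45\cdot10^7$ |
| $\sin\psi$ | 0.76 | 0.73 | 0.70 |
| $Y_{3/2}$ | $2.9\cdot10^{-16}$ | $3.0\cdot10^{-16}$ | $2.8\cdot10^{-15}$ |

*Table 5: Parameters yielding the observed $Y_B$. The entries do not depend on $\mu/m_{3/2}$.*

In every case $M_1>20T_{\rm rh}$ and $M_2>m_\phi/2$. For $\lambda=1$ the largest Majorana coupling is about $0.1$. We keep $\sin\psi$ near $3/4$ to leave room for the convention dependence of Eq. (5.4). The floor $T_0$ can be approached more closely. With $\widehat\lambda$ as in case B, the choice $x=0.99$, $\sin\psi\simeq1$ and $\widehat M\simeq1.1\cdot10^{13}$ GeV gives $T_{\rm rh}\simeq1.02\cdot10^6$ GeV.

**(a) Gravitinos.** The yields in cases A and B are about 17 times below the lowest one tabulated in Ref. [1]. Unlike that one, they satisfy all three limits in Eq. (5.8). Production in inflaton decay adds at most $(5/2)(T_{\rm rh}/m_\phi)\Gamma_{\rm P}/\Gamma\lesssim10^{-20}C_{\rm P}$ in these two cases. In case C this contribution depends on the hidden sector, as it does in Ref. [1]. For a TeV gravitino with mainly hadronic decays, the limits on $T_{\rm rh}$ are around $10^6$ GeV or lower [24], and we do not claim to satisfy them.

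**(b) Possible restoration of $B-L$.** The inflaton passes through the origin after HI, where gauge bosons can be produced [3]. We have not computed this non-perturbative stage, and the following remarks are estimates.

Suppose that the plasma traps the field at the origin until $T_c\sim m_\phi/g$. At that time $V_0=m_\phi^4/4\widehat\lambda^2$ exceeds the plasma energy by a factor of about $g^4/300\widehat\lambda^2$, which is $5\cdot10^6$ for $g=0.7$. The Higgs field then dominates the energy before it decays [25], as Eq. (5.4) assumes. The associated thermal inflation has $N_{\rm th}\simeq4$. This moves case B to $n_{\rm s}\simeq0.970$ and $r\simeq0.028$, which remain acceptable.

Cosmic strings would form in this history. Since $m_\phi$ is below the gauge-boson mass, their tension $\mu_{\rm s}$ is below the Bogomol'nyi value $\pi\widehat M^2$. Cases A and B thus have $G\mu_{\rm s}\lesssim2\cdot10^{-12}$, well under the pulsar-timing limit of about $10^{-10}$ [26]. Case C, like the GUT-scale solutions of Refs. [1, 3, 4], requires that the symmetry not be restored.

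## 6 Conclusions

We have constructed a model of $B-L$ Higgs inflation in which the $\mu$ term needs no small coupling. It has the fields of Ref. [1] and is defined by Eqs. (2.4) and (2.6). A softly broken parity forbids $SH_uH_d$, and a term that does not affect the Kähler metric makes this parity compatible with the shift symmetry. The earlier condition $\lambda_\mu\lesssim10^{-5}$ is replaced by Eq. (3.6), an inequality among numbers of order unity.

The change also improves the cosmology. With hierarchical neutrinos, the earlier mechanism ties $T_{\rm rh}$ to $\mu/m_{3/2}$ through Eqs. (4.5) and (5.7). That link is absent here. We obtain the observed baryon asymmetry at $T_{\rm rh}\simeq1.6\cdot10^6$ GeV, compared with at least $2.7\cdot10^7$ GeV in Refs. [1, 4], together with $n_{\rm s}=0.972$ and $r=0.025$. The corresponding $B-L$ scale is low enough for cosmic strings to be harmless if they form.

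The small ratio $\lambda/c_-$, fixed by the amplitude of the perturbations, remains unexplained. Our Kähler potential is designed to respect the symmetries and is not derived from an ultraviolet theory. Loop corrections and preheating remain to be computed.
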